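\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mr}{\mathrm}
\newcommand{\frk}{\mathfrak}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Generalized MICZ-Kepler Problems and the Rigidity of Rutherford's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Coulomb scattering on the cone over an arbitrary closed Riemannian manifold, in the presence of an arbitrary scale invariant gauge field and inverse square potential. We determine all such systems whose scattering amplitude has Rutherford's form. Apart from one double cover, they are the generalized MICZ-Kepler problems and their analogues over the real, complex, quaternionic and octonionic projective spaces, and we compute their amplitudes. When there is no gauge field, the same conclusion follows from the cross section alone: if the angular distribution near the backward direction is independent of the energy, then the system is a Kepler problem attached to a simple euclidean Jordan algebra, or that double cover.
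\end{abstract}

\maketitle

\section{Introduction}

The quantum Kepler problem is known for two exact laws. At negative energy there is Balmer's formula, whose degeneracies are explained by a dynamical symmetry. At positive energy there is Rutherford's formula, in which the angular distribution of the scattered particles is the same at all energies. Both laws survive when a Dirac monopole and a matching inverse square potential are added \cite{MC70,Z68}.

The first law has been extended very far. Meng \cite{M05} constructed generalized MICZ-Kepler problems in every dimension $D\ge3$. Their bound states form unitary highest weight modules at the first reduction point; this is proved in Ref. \cite{MZ07} for odd $D$ and in Ref. \cite{M07} for even $D$. In the even case the magnetic charge is $0$ or $1/2$, and Ref. \cite{M07} collects evidence that no higher charge can occur. Further Kepler problems were then found on cones over projective spaces and were traced to euclidean Jordan algebras \cite{MF,M11}.

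The second law has been studied in examples. See Refs. \cite{Z68,Mar} for monopoles in low dimensions, Ref. \cite{Lohr} for the Coulomb problem in $\bb R^D$, and Refs. \cite{Ker,KV} for the description of scattering matrices as intertwining operators. The purpose of this paper is to solve the inverse problem: \emph{which systems obey Rutherford's law?} No symmetry and no constant of motion will be assumed.

Let $\Sigma$ be a closed connected Riemannian manifold of dimension $m\ge2$, with distance function $d$. Let $E\to\Sigma$ be a hermitian bundle with a unitary connection $\nabla$, and let $W$ be a smooth hermitian endomorphism of $E$. The \emph{Coulomb problem} with these data lives on the cone $(\bb R_+\times\Sigma,\ dr^2+r^2g_\Sigma)$, and its hamiltonian is
\begin{equation}\label{ham}
H=\frac12\nabla^*\nabla+\frac{W}{2r^2}-\frac1r .
\end{equation}
We assume that $H$ is bounded below. At the energy $k^2/2$ put $\eta=1/k$. The scattering matrix has a kernel $S_{i\eta}(x,y):E_y\to E_x$, which is the amplitude for coming in along the ray $y$ and going out along the ray $x$. The differential cross section is $(2\pi/k)^mS_{i\eta}(x,y)^*S_{i\eta}(x,y)$. In euclidean space the deflection angle is $\Theta=\pi-d(x,y)$, so the diagonal $x=y$ is the backward direction. Write $O_\epsilon=\{(x,y)\mid d(x,y)<\epsilon\}$.

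\begin{Def}\label{law}
A Coulomb problem \emph{obeys Rutherford's law} if, on some $O_\epsilon$ and for all $\eta$ in some open interval,
\begin{equation}\label{ruth}
S_{i\eta}(x,y)=c(i\eta)\,\rho(x,y)^{i\eta-a}\,U(x,y).
\end{equation}
Here $c$ is scalar, $a$ is a real constant, $U$ is smooth and unitary, and $\rho$ is smooth and positive, with $\rho=1$ on the diagonal and $\rho<1$ off it.
\end{Def}

For the hydrogen atom, $\rho=\sin^2(\Theta/2)$ and $a=1$. We now list the systems which turn out to obey the law. In the table $\Sigma$ has its symmetric metric of diameter $\pi$, the bundles have their canonical connections, $n\ge2$, and $\bb N=\{0,1,\ldots\}$.
\begin{center}
\begin{tabular}{c|c|c|l|l}
 &$\Sigma$&$q$&$E$&charge\\ \hline
(a)&$\mr S^m$, $m$ even&$m-1$&$\mr{Spin}(m)$-weight $(\mu,\ldots,\mu,\pm\mu)$&$2\mu\in\bb N$\\
 &$\mr S^m$, $m$ odd&$m-1$&$\mr{Spin}(m)$-weight $(\mu,\ldots,\mu)$&$\mu=0,1/2$\\
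(b)&$\bb R\mr P^m$&$0$&$2\mu$-th power of the tautological line&$\mu=0,1/2$\\
(c)&$\bb C\mr P^n$&$1$&$\mathcal O(\pm2\mu)$&$2\mu\in\bb N$\\
(d)&$\bb H\mr P^n$&$3$&spin $\mu$ for the Hopf $\mr{Sp}(1)$-bundle&$2\mu\in\bb N$\\
(e)&$\bb O\mr P^2$&$7$&trivial&$\mu=0$
\end{tabular}
\end{center}
Direct sums of bundles with the same $\mu$ are allowed. We put
\begin{equation}\label{const}
p=m-1-q,\quad\gamma=\frac{m+q-1}4,\quad a=\gamma+\frac12,\quad\beta=\mu\Big(\mu+\frac{q-1}2\Big),
\end{equation}
and take $W=\beta+\gamma^2-(m-1)^2/4$. There is one more system, which we call (f): the sphere of radius $2$ with a trivial flat bundle and with $q$ and $W$ as in (b). Its even and odd parts are the two cases of (b).

\begin{Thm}\label{main}
1) For the systems (a)--(e), let $P(x,y)$ be the parallel transport along the shortest geodesic from $y$ to $x$. Wherever $d(x,y)<\pi$, we have
\begin{equation}\label{amp}
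S_{i\eta}(x,y)=c_\mu(i\eta)\Big(\cos\frac{d(x,y)}2\Big)^{2i\eta-2a}P(x,y),
\end{equation}
where
\[
c_\mu(z)=\frac{e^{-i\pi(\mu+\gamma)}}{(4\pi)^{m/2}}\,\frac{\Gamma(\mu+a-z)}{\Gamma(\mu-p/4+z)} .
\]

2) A Coulomb problem obeys Rutherford's law if and only if it is isomorphic to one of the systems (a)--(f).

3) Consider a Coulomb problem with no gauge field, i.e., $E$ is the product line bundle with the product connection. Suppose that, for all $\eta$ in an open interval, the kernel $S_{i\eta}$ is smooth on a fixed $O_\epsilon$ and
\begin{equation}\label{shape}
|S_{i\eta}(x,y)|^2=C(\eta)f(x,y)
\end{equation}
there, for some functions $C$ and $f$. Then the problem is one of (a)--(e) with $\mu=0$, or (f). Conversely, all of these satisfy Eq. (\ref{shape}).
\end{Thm}

The systems (a) are the generalized MICZ-Kepler problems in dimension $D=m+1$. Thus part 2) turns the restriction on the charge into a theorem about arbitrary scale invariant gauge fields: in an even-dimensional euclidean space, Rutherford's law permits only the two problems of Ref. \cite{M07} and their multiples. The systems (b)--(e) are the $\mr O(1)$-, $\mr U(1)$- and $\mr{Sp}(1)$-Kepler problems \cite{MF} and the exceptional Kepler problem \cite{M11}. In (a)--(e), $\Sigma$ is the manifold of primitive idempotents of a simple euclidean Jordan algebra. For irreducible $E$, the papers just cited show that the bound states form a unitary highest weight module for the conformal algebra. So a property of nearly backward scattering forces the whole dynamical symmetry.

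Parts 2) and 3) are the main results. Part 1) is close to known computations of the spectra of Knapp-Stein operators and cosine transforms (see, e.g., Ref. \cite{OP}); we give a uniform proof because part 2) needs it. The theorem has two limits. We prove the phaseless statement 3) only in the absence of a gauge field. Also, $\Sigma$ is smooth, so the Kepler cones of higher rank \cite{M13} are not covered.

In section \ref{rev} we review the scattering matrix and prove some identities for the gauge potential. In section \ref{dir} we compute the amplitudes. In section \ref{pre} we show that Rutherford's law makes $\Sigma$ a harmonic manifold and makes the field strength parallel. In section \ref{fin} we recover the phase of the amplitude from Eq. (\ref{shape}) and finish the proof. The appendix lists explicit cross sections.

\section{Review of Coulomb problems on cones}\label{rev}

\subsection{The scattering matrix}
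From now on all differential operators act on $\Sigma$, and they act on kernels in the variable $x$. We use $\Delta=\dv\grad$. Put
\[
L^2=\nabla^*\nabla+W+(m-1)^2/4 .
\]
After conjugation by $r^{m/2}$, the operator (\ref{ham}) becomes
\[
-\frac12\partial_r^2+\frac{L^2-1/4}{2r^2}-\frac1r .
\]
It is bounded below exactly when $L^2\ge0$. We take the Friedrichs extension, let $L\ge0$ be the square root of $L^2$, and let $\Pi_\ell$ be the projection onto the eigenspace $L=\ell$.

On each eigenspace, the regular solution at the energy $k^2/2$ is a Coulomb wave function of order $\ell-1/2$. By its standard asymptotics \cite[\S33.2]{NIST}, the solution with incoming datum $u$ behaves at infinity like
\[
r^{-m/2}\big(e^{-i\phi}u-ie^{i\phi}S_{i\eta}u\big),\qquad\phi=kr+\eta\log2kr,
\]
where
\begin{equation}\label{S}
S_z=e^{-i\pi L}\,\frac{\Gamma(L+\frac12-z)}{\Gamma(L+\frac12+z)} .
\end{equation}
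The eigenvalues of $S_z$ grow at most polynomially in $\ell$, locally uniformly in $z$. Hence $S_z$ is a meromorphic family of operators on $C^\infty(E)$. Its poles are simple and lie in
\[
\ms P=\{\ell+\tfrac12+j\mid\ell\in\mr{spec}\,L,\ j\in\bb N\}.
\]
The residue at $z=\ell+\frac12$ is a nonzero multiple of $\Pi_\ell$ plus a combination of the $\Pi_{\ell'}$ with $\ell'<\ell$. The functional equation of $\Gamma$ gives
\begin{equation}\label{rec}
S_{z-1}=\big(L^2-(z-\tfrac12)^2\big)S_z .
\end{equation}

\subsection{Basic identities for the gauge potential}
We use the following facts about the manifolds in (a)--(f), see Ref. \cite[Ch. 3]{Besse}. For a unit vector $\xi$, the Jacobi operator on $\xi^\perp$ has the eigenvalue $1$ with multiplicity $q$ and the eigenvalue $1/4$ with multiplicity $p$. Along the geodesic in the direction $\xi$, choose a parallel orthonormal frame $e_1,\ldots,e_{m-1}$ of eigenvectors. Then $j_b(t)e_b$ is a Jacobi field, where $j_b(t)=\sin t$ for the eigenvalue $1$ and $j_b(t)=2\sin(t/2)$ for the eigenvalue $1/4$. The function $\rho=\cos^2(d/2)$ is real analytic on $\Sigma\times\Sigma$, the zero set of $\rho(\cdot,y)$ is a submanifold of codimension $q+1$, and
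\begin{equation}\label{rho}
|\grad\rho|^2=\rho(1-\rho),\qquad\Delta\rho=\frac{q+1}2-(2\gamma+1)\rho .
\end{equation}

Let $F$ be the field strength of $\nabla$. For fixed $y$, let $A=P^{-1}\nabla P$ be the gauge potential in the radial gauge, and write $\nu=\grad d(\cdot,y)$.

\begin{Lem}\label{id}
1) For any Coulomb problem, any smooth $\rho>0$, any smooth unitary $U$ and any constants $s$, $\gamma$, we have
\[
\big(L^2-(s+\gamma)^2\big)(\rho^sU)=\rho^{s-1}U\,(B_2s^2+B_1s+B_0),
\]
where
\begin{align*}
B_2&=-|\grad\rho|^2/\rho-\rho,\\
B_1&=|\grad\rho|^2/\rho-\Delta\rho-2\gamma\rho-2U^{-1}\nabla_{\grad\rho}U,\\
B_0&=\rho\,(U^{-1}L^2U-\gamma^2).
\end{align*}

2) For any bundle over one of the manifolds in (a)--(f), at distance $t<\pi$ from $y$,
\begin{align}
P^{-1}\nabla^*\nabla P&=\sum_bA(e_b)^*A(e_b)-\dv A,\label{lapP}\\
A(e_b)&=\int_0^t\frac{j_b(\tau)}{j_b(t)}\,P^{-1}F(\nu,e_b)P\,d\tau.\label{rad}
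\end{align}
The term $\dv A$ is skew-hermitian.
\end{Lem}
\begin{proof}
Part 1) and Eq. (\ref{lapP}) follow from the product rule and from $A^*=-A$. Since $A(\nu)=0$ and the Jacobi field $J=j_be_b$ commutes with $\nu$, we have $\frac d{dt}A(J)=P^{-1}F(\nu,J)P$. Integration gives Eq. (\ref{rad}).
\end{proof}

The next lemma recognizes the bundles in the table by their field strength.

\begin{Lem}\label{bundle}
The bundles in (a)--(f) have the following properties, for every unit vector $\xi$:
\begin{enumerate}
\item[(i)] $\nabla F=0$;
\item[(ii)] $F(\xi,e_b)=0$ when $e_b$ belongs to the eigenvalue $1/4$;
\item[(iii)] $\sum_bF(\xi,e_b)^*F(\xi,e_b)=\beta$.
\end{enumerate}
Conversely, over a simply connected manifold in the list, a bundle which has these properties for some constant $\beta$ is one of the listed bundles, and $\beta$ is given by Eq. (\ref{const}).
\end{Lem}
\begin{proof}
For $q=0$ the properties say that $F=0$ and $\beta=0$. So let $q\ge1$, and write $\Sigma=G/K$ with $G$ simply connected. The curvature operator $R$ at the base point is a symmetric map of $\Lambda^2T$ onto $\frk k$.

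We first recall why (i) holds exactly for the homogeneous bundles $G\times_K\sigma$ with their canonical connections. These have $F=\sigma\circ R$, which is parallel. Conversely, (i) and the Ricci identity give
\[
[F(\omega),F(\omega')]=F(R(\omega)\cdot\omega'),\qquad\omega,\omega'\in\Lambda^2T .
\]
So the image of $F$ is a compact Lie algebra $\frk f=\frk z\oplus[\frk f,\frk f]$, and $F(\ker R)\subset\frk z$. The $\frk z$-component of $F$ is a $\frk k$-invariant two-form. It is therefore zero, or a multiple of the K\"ahler form when $q=1$. The K\"ahler form lies in $\frk k=(\ker R)^\perp$, so $F(\ker R)=0$ in all cases. Thus $F=\sigma\circ R$, and the displayed identity says that $\sigma$ is a representation of $\frk k$. Pull $E$ back to $G$, and let $\varpi$ be the $\frk k$-valued Levi-Civita connection form. The connection $\nabla-\sigma(\varpi)$ is flat and makes $\sigma$ parallel. Its parallel sections identify $E$ with $G\times_K\sigma$.

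On the unit sphere (ii) is empty. The sum in (iii) is the Casimir operator of $\frk{so}(m)$ minus that of $\frk{so}(m-1)$. Let $\sigma$ be irreducible with highest weight $(\lambda_i)$. The weights $(\tau_i)$ of its $\frk{so}(m-1)$-constituents are those which interlace $(\lambda_i)$, and their Casimir values increase strictly with each $|\tau_i|$. Hence the sum is scalar exactly when interlacing determines every $|\tau_i|$. For even $m$, this means that all $|\lambda_i|$ have a common value $\mu$. For odd $m$, the last $\tau_i$ then runs from $-\mu$ to $\mu$, so we need $\mu\le1/2$ as well. In these cases the difference of the Casimir values is $\mu(\mu+(m-2)/2)=\beta$.

In (c), (d) and (e), let $\frk k'$ be the simple ideal $\frk{su}(n)$, $\frk{sp}(n)$ or $\frk{so}(9)$ of $\frk k$. If $e_b$ belongs to the eigenvalue $1/4$, then $R(\xi,e_b)$ is nonzero. It lies in $\frk k'$, because $e_b$ is orthogonal to $J\xi$ for every $J$ in the complementary ideal. So (ii) holds exactly when $\sigma(\frk k')=0$, and this leaves the bundles in the table. The sum in (iii) can then be computed on the projective line tangent to $\xi$. This line is a unit sphere $\mr S^{q+1}$, on which the bundle restricts to one of type (a) with the same $\mu$. Finally, for $q\ge1$ the value of $\beta$ determines $\mu$, so all summands have the same charge.
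\end{proof}

\section{The scattering amplitude}\label{dir}

The computation follows M. Riesz's method of continuing complex powers by means of a differential recursion.

\begin{Prop}\label{direct}
Eq. (\ref{amp}) holds for the systems (a)--(e).
\end{Prop}
\begin{proof}
Let $\rho=\cos^2(d/2)$ and $\alpha=P^{-1}F(\nu,\cdot)P$. By Eq. (\ref{rad}) and properties (i) and (ii), we have $A=\tan(d/2)\,\alpha$. Moreover,
\[
\dv\alpha=\sum_b\Big(P^{-1}\big((\nabla_{e_b}F)(\nu,e_b)+F(\nabla_{e_b}\nu,e_b)\big)P-[A(e_b),\alpha(e_b)]\Big)=0,
\]
because $F$ is parallel, the Hessian of $d$ is symmetric, and $A$ is proportional to $\alpha$. Since $\alpha(\nu)=0$, we get $\dv A=0$. By Eq. (\ref{lapP}) and (iii), $P^{-1}\nabla^*\nabla P=\beta\tan^2(d/2)$.

With $U=P$, Lemma \ref{id} and Eq. (\ref{rho}) now give $B_2=-1$, $B_1=(1-q)/2$ and $B_0=\beta$. So the kernel $k_s=\rho^sP$ satisfies
\begin{equation}\label{bs}
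\big((s+\gamma)^2-L^2\big)k_s=(s-\mu)\Big(s+\mu+\frac{q-1}2\Big)k_{s-1}
\end{equation}
where $\rho>0$. When $\re s>1$ or $s\in\mu+\bb N$, this holds on all of $\Sigma$ in the sense of distributions. Indeed, for $q\ge1$, both $k_s$ and the right side are bounded, and a submanifold of codimension at least two is removable. For $q=0$, $k_s$ is $|\langle x,y\rangle|^{2s}(\sgn\langle x,y\rangle)^{2\mu}$ in terms of unit vectors, and this is $C^2$ for such $s$.

Let $Lu=\ell u$, and put $h(s)=\int_\Sigma u(x)^*k_s(x,y)\,dx$. Then
\begin{gather*}
\big((s+\gamma)^2-\ell^2\big)h(s)=(s-\mu)\Big(s+\mu+\frac{q-1}2\Big)h(s-1),\\
\lim_{s\to+\infty}s^{m/2}h(s)=(4\pi)^{m/2}u(y)^* ;
\end{gather*}
the limit follows from Laplace's method. Put $\ell_0=\mu+\gamma$. If $\ell\notin\ell_0+\bb N$, the recursion gives $h(\mu+j)=0$ for all $j\in\bb N$, and the limit gives $u=0$. Hence $\mr{spec}\,L\subset\ell_0+\bb N$.

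The function
\[
\kappa_\ell(s)=(4\pi)^{m/2}\,\frac{\Gamma(s+1-\mu)\,\Gamma(s+\mu+\frac{q+1}2)}{\Gamma(s+\gamma+1+\ell)\,\Gamma(s+\gamma+1-\ell)}
\]
obeys the same recursion as $h$, and $s^{m/2}\kappa_\ell(s)\to(4\pi)^{m/2}$ by Stirling's formula. For large $s$ the quotient $h/\kappa_\ell$ is periodic and has a limit, so it equals $u(y)^*$. By analyticity, the operator with kernel $k_s$ is $\kappa_L(s)$ for $\re s>0$.

Put $s=z-a$ and $\ell=\ell_0+j$. Since
\[
\frac{\Gamma(z+\frac12-\ell_0)}{\Gamma(z+\frac12-\ell)}=(-1)^j\frac{\Gamma(\ell+\frac12-z)}{\Gamma(\ell_0+\frac12-z)},
\]
comparison with Eq. (\ref{S}) gives $S_z=c_\mu(z)\kappa_L(z-a)$. So $S_z$ has the kernel $c_\mu(z)k_{z-a}$ for $\re z>a$. On the open set $\rho>0$ both sides are meromorphic families of distributions, so they agree there for all $z$.
\end{proof}

For $q=0$ the reflection formula gives $c_{1/2}(z)=i\tan(\pi s)\,c_0(z)$, with $s=z-a$. Adding the even and odd parts, we find that the kernel for (f) is
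\begin{equation}\label{cover}
S_z(x,y)=\frac{c_0(z)}{2\cos\pi s}\,\rho^s\exp\Big(i\pi s\,\sgn\cos\frac d2\Big)
\end{equation}
where $\rho>0$. Therefore all the systems (a)--(f) obey Rutherford's law.

\section{Rigidity --- the preliminary part}\label{pre}

In this section we fix a Coulomb problem which obeys Rutherford's law. The symbols $a$, $\rho$ and $U$ refer to Definition \ref{law}, and we put $\gamma=a-1/2$ and $s=z-a$.

Pair both sides of Eq. (\ref{ruth}) with test sections supported in a small ball. Since $\rho^{z-a}U$ is entire in $z$, this extends $c$ from a subinterval to a meromorphic function. By the identity theorem, $S_z=c(z)\rho^sU$ on $O_\epsilon$ for all $z$. The function $c$ is not identically zero, because the first residue of $S_z$ is a nonzero multiple of a projection and cannot vanish on the whole diagonal. Now Eq. (\ref{rec}) and Lemma \ref{id} give
\[
B_2s^2+B_1s+B_0=c(z-1)/c(z).
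\]
Therefore \emph{$B_2$, $B_1$ and $B_0$ are scalar constants}. We use these three conditions in turn.

\subsection{The metric}
A Riemannian manifold is called harmonic if the volume density in geodesic polar coordinates about each point depends only on the radius, for small radii. Such a manifold is Einstein \cite[Ch. 6]{Besse}, hence real analytic \cite{DK}. Szab\'o's theorem \cite{Sz} states that a compact simply connected harmonic manifold is a symmetric space of rank one.

\begin{Prop}\label{metric}
Near the diagonal, $\rho=\cos^2(d/2)$ and $U(x,y)=P(x,y)U(y,y)$. The universal cover $\tilde\Sigma$ is one of the manifolds in (a), (c), (d), (e), (f), and $\gamma$ is given by Eq. (\ref{const}).
\end{Prop}
\begin{proof}
On the diagonal $\rho=1$ and $\grad\rho=0$. So $B_2=-1$, i.e., $|\grad\rho|^2=\rho(1-\rho)$. For fixed $y$, the function $\psi=2\arccos\sqrt\rho$ vanishes only at $y$, and elsewhere $|\grad\psi|=1$. Hence $\psi\le d$. If $d(x,y)<\epsilon/2$, the flow line of $-\grad\psi$ from $x$ stays in the $\epsilon$-ball and reaches $y$ after the length $\psi(x)$. Hence $\psi=d$ there. We shrink $\epsilon$ so that this holds on $O_\epsilon$ and so that $\epsilon$ is less than the injectivity radius.

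The skew-hermitian part of $B_1$ is $-2U^{-1}\nabla_{\grad\rho}U$. It is constant and vanishes on the diagonal, so $U$ is parallel along the geodesics issuing from $y$. Define the real number $q$ by $B_1=(1-q)/2$. The hermitian part of $B_1$ then gives the second equation in (\ref{rho}). On the diagonal $\Delta\rho=-m/2$, so $\gamma=(m+q-1)/4$. Written in terms of $d$, the equation says that the volume density at a small radius $t$ is
\begin{equation}\label{dens}
\vartheta(t)=\Big(2\sin\frac t2\Big)^{m-1}\Big(\cos\frac t2\Big)^q .
\end{equation}
Thus $\Sigma$ is harmonic, with Ricci curvature $(m-1+3q)/4$. (If $m=2$, this means constant curvature.)

The Jacobi determinant along a geodesic is analytic for all real $t$. So the function (\ref{dens}) continues analytically through $t=\pi$, which forces $q\in\bb N$. The Ricci curvature is then positive, and $\tilde\Sigma$ is compact by Myers' theorem. By Szab\'o's theorem, $\tilde\Sigma$ is a rescaled copy of a manifold in (a), (c), (d) or (e). Its diameter is the first positive zero of $\vartheta$, and the order of this zero is the value of $q$ in the table. If $q\ge1$, the zero is at $\pi$ and has order $q$. If $q=0$, it is at $2\pi$ and has order $m-1$, so $\tilde\Sigma$ is the sphere of radius $2$.
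\end{proof}

\subsection{The gauge field}
\begin{Prop}\label{gauge}
The lift of the Coulomb problem to $\tilde\Sigma$ is one of the systems (a), (c), (d), (e), (f).
\end{Prop}
\begin{proof}
Put $\beta=\re B_0$ and $W'=W+(m-1)^2/4$. By Eq. (\ref{lapP}), the hermitian part of the condition on $B_0$ reads
\[
\sum_bA(e_b)^*A(e_b)+P^{-1}W'P=\gamma^2+\beta/\rho .
\]
At $x=y$ we have $A=0$. So $W'$ is the constant $\gamma^2+\beta$, and at distance $t<\epsilon$,
\begin{equation}\label{AA}
\sum_bA(e_b)^*A(e_b)=\beta\tan^2\frac t2 .
\end{equation}
By Eq. (\ref{rad}), $A(e_b)=\frac t2F(\xi,e_b)+O(t^2)$. Letting $t\to0$, we obtain property (iii) of Lemma \ref{bundle} at every point and for every $\xi$. If $\beta=0$, then $F=0$, and (i) and (ii) hold as well.

Suppose $\beta>0$, and let $N$ be the rank of $E$. Along a geodesic from $y$ put $v_b(\tau)=P^{-1}F(\nu,e_b)P$. By (iii), the vector $v=(v_b)$ has the constant Hilbert-Schmidt norm $\sqrt{N\beta}$. For $0<\tau<t<\pi$ we have
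\[
0<\frac{\sin(\tau/2)}{\sin(t/2)}<\frac{\sin\tau}{\sin t}.
\]
Hence Eqs. (\ref{AA}) and (\ref{rad}) and the triangle inequality give
\[
\sqrt{N\beta}\,\tan\frac t2
=\Big\|\int_0^t\Big(\frac{j_b(\tau)}{j_b(t)}v_b(\tau)\Big)_b\,d\tau\Big\|
\le\int_0^t\frac{\sin\tau}{\sin t}\,\|v(\tau)\|\,d\tau
=\sqrt{N\beta}\,\tan\frac t2 .
\]
Equality has two consequences. First, $v_b=0$ for the eigenvalue $1/4$, which is (ii). Second, $v(\tau)$ has a constant direction. Since its norm is constant too, $v$ is constant, so $(\nabla_\xi F)(\xi,\cdot)=0$ for all $\xi$. This says that $\nabla F$ is totally skew-symmetric, and the Bianchi identity then gives $\nabla F=0$. Lemma \ref{bundle} finishes the proof.
\end{proof}

\subsection{The fundamental group}
\begin{Prop}\label{pi1}
Either $\Sigma=\tilde\Sigma$, or the Coulomb problem is (b).
\end{Prop}
\begin{proof}
Write $\rho=\cos^2(d/2)$ on $\tilde\Sigma\times\tilde\Sigma$. By section \ref{dir}, the kernel of the lifted problem has the form $\tilde c(z)e^{s\Lambda(x,y)}V(x,y)$ where $\rho>0$, with $V$ unitary. Here $\Lambda=\log\rho$ if $q\ge1$, and $\Lambda=\log\rho+i\pi\sgn\cos(d/2)$ if $q=0$. The kernel on $\Sigma$ is obtained by summing over the deck transformations $g$. Therefore
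\begin{equation}\label{sum}
\sum_ge^{s(\Lambda(x,gy)-\log\rho(x,y))}V_g(x,y)=\frac{c(z)}{\tilde c(z)}\,U(x,y),
\end{equation}
with $V_g$ unitary, whenever $d(x,y)<\epsilon$ and all $\rho(x,gy)$ are positive.

Two of the analytic functions $\rho(x,gy)$ and $\rho(x,g'y)$ are identical only if $g'=g$, or if $q=0$ and $g'=-g$. In the latter case the imaginary parts of the two exponents differ. So there is a connected open set of pairs $(x,y)$ on which Eq. (\ref{sum}) holds with pairwise distinct exponents. By the linear independence of exponential functions, the set of exponents is determined by the function $c/\tilde c$. Hence each exponent is constant on this open set.

By analyticity, $\rho(x,gy)$ is then a constant multiple of $\rho(x,y)$ everywhere. Comparing maxima shows that the constant is $1$. So $g$ is the identity, or $q=0$ and $g$ is the antipodal map. If the antipodal map occurs, then $\Sigma=\bb R\mr P^m$ and $E$ is a sum of copies of the two flat line bundles. Only one of them can occur, because $c_{1/2}/c_0$ is not constant.
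\end{proof}

\section{Rigidity --- the final part}\label{fin}

\subsection{The cross section determines the phase}
In this subsection we assume the hypotheses of part 3) of Theorem \ref{main}. We shall recover a holomorphic function from its modulus on a line by controlling its zeros, an idea familiar from phase retrieval \cite{Ak}. First we need a growth estimate.

By Weyl's law, $\ms P$ has $O(T^{m+1})$ points below $T$. So there is an entire function $Z$ of finite order whose zeros are simple and form the set $\ms P$.

\begin{Lem}\label{growth}
The kernel $Z(z)S_z(x,y)$ is an entire function of $z$ with values in $C^\infty(O_\epsilon)$. There is an integer $M$ such that, for each $(x,y)\in O_\epsilon$,
\[
\log|Z(z)S_z(x,y)|\le C_{x,y}(1+|z|)^M\qquad(\re z\ge0).
\]
\end{Lem}
\begin{proof}
Fix $z_*=i\eta_*$ with $\eta_*$ in the given interval. Let $\chi$ be a smooth function which is $0$ below $4$ and $1$ above $5$. For $T\ge1+|z_*|$ and $|z|\le T$, write
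\begin{equation}\label{split}
S_z=\big(1-\chi(L/T)\big)S_z+\psi_{z,T}(L)\,S_{z_*},
\end{equation}
where
\[
\psi_{z,T}(\ell)=\chi(\ell/T)\,\frac{\Gamma(\ell+\frac12-z)\,\Gamma(\ell+\frac12+z_*)}{\Gamma(\ell+\frac12+z)\,\Gamma(\ell+\frac12-z_*)} .
\]
For $\ell\ge4T$ and complex $w$ with $|w-\ell|\le\ell/4$, integration of $\Gamma'/\Gamma$ gives
\[
\log\frac{\Gamma(w+\frac12-z)}{\Gamma(w+\frac12+z)}=-2z\log\ell+O(|z|).
\]
By Cauchy's estimates, $|\partial_\ell^j\psi_{z,T}|\le C_je^{C|z|}\ell^{-2\re z-j}$, with constants independent of $z$ and $T$.

A symbol of a given order, applied to $L$, is a pseudodifferential operator of that order, and the operator depends continuously on the symbol \cite{St}. Such operators are pseudolocal. The distribution $S_{z_*}(\cdot,y)$ depends smoothly on $y$, and $S_{z_*}$ is smooth on $O_\epsilon$. It follows that the second term in Eq. (\ref{split}) is smooth on $O_\epsilon$ and holomorphic for $|z|<T$. For $\re z\ge0$ the symbols have order $0$, so this term is locally $O(e^{C|z|})$, uniformly in $T$.

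The first term is a finite sum over $\ell\le5T$, and $\sum_{\ell\le5T}|\Pi_\ell(x,y)|=O(T^m)$. Each coefficient $Z(z)\Gamma(\ell+\frac12-z)/\Gamma(\ell+\frac12+z)$ is entire. It is bounded by $\exp(CT^M)$ on $|z|\le T$, for a fixed $M$: apply Stirling's formula on a circle of radius between $T$ and $T+1$ which stays at distance at least $1/4$ from $\ell+\frac12+\bb N$, and use the maximum principle. Taking $T=1+|z_*|+|z|$ completes the proof.
\end{proof}

\begin{Prop}\label{phase}
The Coulomb problem obeys Rutherford's law.
\end{Prop}
\begin{proof}
The lowest eigenvalue $\ell_0$ of $L$ is simple and has a positive eigenfunction $\varphi$. Put $z_0=\ell_0+\frac12$ and
\[
\Phi(z;x,y)=\frac{Z(z)S_z(x,y)}{\varphi(x)\varphi(y)} .
\]
Then $\Phi(z_0;x,y)$ is a nonzero constant. In particular $\Phi(\cdot;x,y)$ never vanishes identically, so $f$ has no zeros. Fix a base point $o\in O_\epsilon$.

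\emph{Step 1: the zeros do not move.} By Eq. (\ref{shape}) and the identity theorem,
\[
\Phi(z;x,y)\overline{\Phi(-\bar z;x,y)}=f_1(x,y)\,\Phi(z;o)\overline{\Phi(-\bar z;o)}
\]
for all $z$, with $f_1>0$. So the zeros of $\Phi(\cdot;x,y)$ lie in a fixed discrete set. By the argument principle their multiplicities are locally constant in $(x,y)$, and hence constant, because $O_\epsilon$ is connected. Therefore
\[
\Phi(z;x,y)=\Phi(z;o)\,e^{Q(z;x,y)},\qquad Q(z_0;x,y)=0 .
\]
Here $Q$ is entire in $z$ and smooth in $(x,y)$, and $\re Q=\frac12\log f_1$ on the imaginary axis.

\emph{Step 2: $Q$ is a polynomial.} The function $v=\log|\Phi(\cdot;x,y)|$ is subharmonic and is finite at $z_0$. By Lemma \ref{growth}, it is at most $CT^M$ on the half disc $\{|z|\le T,\ \re z\ge0\}$. The submean inequality then shows that the integral of $|v|$ against the harmonic measure at $z_0$ is $O(T^M)$. For $T\ge2z_0$, reflection in the imaginary axis shows that this measure is at least a fixed positive multiple of $T^{-1}\cos\theta\,d\theta$ on the arc $z=Te^{i\theta}$. Applying this at $(x,y)$ and at $o$, we find that $u=\re Q-\frac12\log f_1$ satisfies
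\[
\int_{-\pi/2}^{\pi/2}|u(Te^{i\theta})|\cos\theta\,d\theta=O(T^{M+1}).
\]
The function $u$ is harmonic in the plane and vanishes on the imaginary axis, so $u(Te^{i\theta})=\sum_{j\ge1}u_jT^j\sin j(\theta+\frac\pi2)$. Since $|\sin j(\theta+\frac\pi2)|\le j\cos\theta$ on the arc, we get $u_j=0$ for $j>M+1$. Thus $Q$ is a polynomial in $z$ of degree at most $M+1$.

\emph{Step 3: $Q$ is linear.} We have $S_z(x,y)=c(z)\varphi(x)\varphi(y)e^{Q}$ with $c$ meromorphic. Dividing Eq. (\ref{rec}) by this kernel gives
\begin{equation}\label{poly}
\frac{L^2(\varphi e^Q)}{\varphi e^Q}-\Big(z-\frac12\Big)^2=\frac{c(z-1)}{c(z)}\,e^{Q(z-1)-Q(z)} .
\end{equation}
The left side is a polynomial in $z$. Evaluating at $o$, where $Q=0$, shows that $c(z-1)/c(z)$ is a polynomial. So $e^{Q(z-1)-Q(z)}$ is rational in $z$, and hence independent of $z$. Therefore $Q=(z-z_0)\log\rho$ for a smooth function $\log\rho$. This function is real, because $\re Q$ is constant on the imaginary axis.

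The coefficient of $z^2$ in Eq. (\ref{poly}) shows that $|\grad\rho|^2/\rho+\rho$ is constant. After multiplying $\rho$ by a constant and adjusting $c$, we have
\begin{equation}\label{nearly}
S_z(x,y)=c(z)\varphi(x)\varphi(y)\rho^{z-z_0},\qquad|\grad\rho|^2=\rho(1-\rho).
\end{equation}

\emph{Step 4: normalization.} Take residues in Eq. (\ref{nearly}) at the points $\ell+\frac12$, in increasing order. By induction, each $\Pi_\ell(x,y)$ equals $\varphi(x)\varphi(y)$ times a function of $\rho(x,y)$. Hence, on $O_\epsilon$,
\[
e^{-tL^2}(x,y)=\varphi(x)\varphi(y)\,h_t(\rho(x,y))
\]
for some functions $h_t$. As $t\to0$, the heat kernel tends to $\infty$ on the diagonal and to $0$ off it. So $\rho(x,y)\ne\rho(y,y)$ for $x\ne y$. Since $m\ge2$, the point $y$ must be critical for $\rho(\cdot,y)$. By Eq. (\ref{nearly}), $\rho=1$ on the diagonal and $\rho<1$ off it. Finally, $\varphi(y)^2h_t(1)\sim(4\pi t)^{-m/2}$ for every $y$, so $\varphi$ is constant. Thus Eq. (\ref{nearly}) has the form (\ref{ruth}), with $a=z_0$ and $U=1$.
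\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part 1) is Proposition \ref{direct}. Together with Eq. (\ref{cover}), it shows that the systems (a)--(f) obey Rutherford's law, and this implies Eq. (\ref{shape}) when there is no gauge field. The remaining implication in part 2) follows from Propositions \ref{metric}, \ref{gauge} and \ref{pi1}. Under the hypotheses of part 3), Proposition \ref{phase} allows us to apply part 2). Among the bundles in (a)--(e), only those with $\mu=0$ have the product connection, so part 3) follows. \qed

\appendix
\section{Explicit cross sections}

For the generalized MICZ-Kepler problem in dimension $D$ with charge $\mu\ge0$, part 1) of Theorem \ref{main} gives a cross section which is independent of the polarization:
\[
\frac{d\sigma}{d\Omega}=\frac{C_{D,\mu}(\eta)}{(2k)^{D-1}\sin^{2D-2}(\Theta/2)},\qquad
C_{D,\mu}(\eta)=\left|\frac{\Gamma(\mu+\frac{D-1}2+i\eta)}{\Gamma(\mu+i\eta)}\right|^2 .
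\]
In odd dimensions, $C_{2n+1,\mu}=\prod_{j=0}^{n-1}((\mu+j)^2+\eta^2)$. For $n=1$ this is the formula of Rutherford and Zwanziger. For the two problems of Ref. \cite{M07},
\[
C_{2n,0}=\eta\tanh(\pi\eta)\prod_{j=1}^{n-1}\big((j-\tfrac12)^2+\eta^2\big),\qquad
C_{2n,1/2}=\eta\coth(\pi\eta)\prod_{j=1}^{n-1}(j^2+\eta^2).
\]
For the exceptional Kepler problem (e), the cross section is
\[
\frac{\prod_{j=-2}^{5}(j^2+\eta^2)}{(2k)^{16}\cos^{24}(d/2)} .
\]

\end{document}
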